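\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pd}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\fd}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mi}{\mathfrak{i}}
\newcommand{\mj}{\mathfrak{j}}
\newcommand{\mk}{\mathfrak{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
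\newtheorem{remark}{Remark}
\subjclass{37K30, 37K35}

\begin{document}

\title[Stabilization of higher jet prolongation Lie algebras]
{Stabilization of higher jet prolongation Lie algebras
for $(1+1)$-dimensional evolution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Igonin attached to every evolution system in one space variable a tower of Lie
algebras $\fd^p$, whose representations describe the zero-curvature
representations (ZCRs) of order at most $p$. For the equations
$u_t=u_{xxx}+f(u,u_x)$ he proved that the kernel of $\fd^p\to\fd^0$ is nilpotent.
Similar statements have since been obtained for several other particular equations.

We prove that for every dispersive system there is a number $q$ such that the kernel
of $\fd^p\to\fd^q$ is nilpotent for all $p\ge q$. This covers all systems of order
$d\ge2$ with invertible leading matrix, with any number of components, any Jordan
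structure and any nonlinearity.

For an arbitrary evolution system, we prove that the irreducible matrix ZCRs have
bounded order up to gauge equivalence if and only if the system has no two
independent integrals along a common characteristic. If $d\ge2$ and the leading
matrix is invertible and diagonalizable, the bound is $d+1$ for matrices of all sizes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}

We study systems
\begin{equation}\label{sys}
u_t=F(x,t,u_0,u_1,\dots,u_d),\qquad u=(u^1,\dots,u^m),\qquad
u_k=\frac{\pd^ku}{\pd x^k},\qquad d\ge1 .
\end{equation}
The infinite prolongation $\CE$ of~\eqref{sys} has coordinates $x,t,u^i_k$ and
carries the total derivatives $D_x$, $D_t$. A \emph{zero-curvature representation}
(ZCR) with values in a Lie algebra $\mg$ is a pair of $\mg$-valued functions $A$, $B$
on an open subset of $\CE$ such that
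\begin{equation}\label{zc}
D_x(B)-D_t(A)+[A,B]=0 .
\end{equation}
It is \emph{of order $\le p$} if $A$ does not depend on $u_k$ for $k>p$. A gauge
transformation conjugates the operators $D_x+A$, $D_t+B$ by a function on $\CE$ with
values in the corresponding group. Lax pairs are matrix ZCRs, and the coverings used
in B\"acklund transformations are ZCRs with values in vector fields.

A search for Lax pairs usually begins with a bound on $p$, and one would like to know
whether such a bound loses anything. Igonin~\cite{I12} made this a question about Lie
algebras. For each point $a\in\CE$ he constructed a tower of surjections
\[
\dots\to\fd^p(\CE,a)\to\fd^{p-1}(\CE,a)\to\dots\to\fd^0(\CE,a),
\]
where $\fd^p=\fd^p(\CE,a)$ governs the ZCRs of order $\le p$ near $a$, up to gauge
equivalence. The case $p=0$ is closely related to the Wahlquist--Estabrook method. Set
\[
\mk_{p,q}=\ker\big(\fd^p(\CE,a)\to\fd^q(\CE,a)\big),\qquad p\ge q .
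\]

The main structure theorem of~\cite{I12} says that, for $u_t=u_3+f(u_0,u_1)$, the
ideal $\mk_{p,p-1}$ is central and $\mk_{p,0}$ is nilpotent. Related results for a few
third-order equations go back to~\cite{I06}. Igonin and Manno proved analogous
statements for the scalar equations $u_t=u_d+f(x,t,u_0,\dots,u_{d-2})$ with
$d=3,5,7$~\cite{IM20}, for the Krichever--Novikov equation~\cite{IM18}, and for the
nonlinear Schr\"odinger, Landau--Lifshitz and $n$-component Landau--Lifshitz
systems~\cite{IM17}. Their proofs depend on the particular right-hand sides. We know of
no published result of this kind for general systems.

Let $F_k=(\pd F^i/\pd u^j_k)$, and let $\ell=\sum_kF_kD^k$ be the linearization
of~\eqref{sys}. We call~\eqref{sys} \emph{dispersive} if, roughly, all eigenvalues
of $\ell$ have order greater than one; the definition is in Section~\ref{secnf}. It
imposes no sign conditions, so parabolic systems are included.

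\begin{theorem}[Section~\ref{secdisp}]\label{th1}
Suppose that $d\ge2$ and $\det F_d\not\equiv0$ or, more generally, that
\eqref{sys} is dispersive. Then for every $a\in\CE$ there is a number $q$ such that
the Lie algebra $\mk_{p,q}$ is nilpotent for all $p\ge q$.
\end{theorem}

For finite-dimensional representations we can dispense with all assumptions on the
system. A \emph{Darboux pair} consists of two functions $I$, $J$ on a nonempty open
subset of $\CE$ such that
\[
dI\wedge dJ\not\equiv0,\qquad D_x(I)\,D_t(J)=D_t(I)\,D_x(J).
\]
Thus $I$ and $J$ are independent integrals along the same characteristic. An example
is $I=u$, $J=x+tu$ for $u_t=uu_x$. A matrix ZCR defined near $a$ is
\emph{irreducible} if no gauge transformation near $a$ makes it block triangular.

\begin{theorem}[Section~\ref{secdarb}]\label{th2}
For an arbitrary system~\eqref{sys} the following conditions are equivalent.
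\begin{enumerate}
\item[(i)] The system has no Darboux pair.
\item[(ii)] For each $a\in\CE$ there is $q$ such that, for all $p\ge q$, every
homomorphism from $\fd^p$ to a finite-dimensional Lie algebra maps $\mk_{p,q}$ onto a
nilpotent algebra.
\item[(iii)] For each $a\in\CE$ there is $q$ such that, for all $N$, every irreducible
$\mathfrak{sl}_N$-valued ZCR defined near $a$ is gauge equivalent to a ZCR of order $\le q$.
\item[(iv)] Condition \textup{(iii)} holds for $N=2$.
\end{enumerate}
If a Darboux pair exists, then there is a point $a$ such that, for all large $p$,
every finite-dimensional Lie algebra is a quotient of $\mk_{p,p-1}$.
\end{theorem}

For diagonalizable leading matrices the bounds become explicit.

\begin{theorem}[Section~\ref{secdisp}]\label{th3}
Let $d\ge2$, and let $F_d$ be invertible and diagonalizable at generic points.
\begin{enumerate}
\item[(a)] Conditions \textup{(ii)} and \textup{(iii)} hold with $q=d+1$.
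\item[(b)] Let $F=\Lambda u_d+f(x,t,u_0,\dots,u_{d-2})$ with a constant matrix $\Lambda$,
and let $p\ge\lfloor d/2\rfloor$. Then $[\fd^p,[\fd^p,\mk_{p,p-1}]]=0$, and
$\mk_{p,p-1}$ is central if $m=1$. Theorem~\ref{th1} holds with $q=\lfloor d/2\rfloor-1$.
\end{enumerate}
\end{theorem}

The structure theorem of~\cite{I12} is contained in the case $m=1$, $d=3$ of part~(b).
For general dispersive systems, centrality fails for all $p$
(Example~\ref{exb}), so it is nilpotency that generalizes.

\begin{remark}
Our tool is the linearization $L$ of the characteristic element of a ZCR. The
characteristic element and its equation are due to Marvan~\cite{Ma} and
Sakovich~\cite{Sa}. The operator $L$ approximately satisfies the equation for formal
conservation laws from the symmetry approach, where formal diagonalization of $\ell$ is
also standard for leading matrices with simple spectrum~\cite{MSY}.
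Lemma~\ref{lemnf} adapts the method of Turrittin and Levelt~\cite{Le} to
pseudodifferential coefficients. Lemma~\ref{lemas} combines the idea of the
Ambrose--Singer theorem~\cite{AS} with the uniqueness argument for normal forms
in~\cite{I12}. For integrals along characteristics, see~\cite{ZS}.
\end{remark}

\begin{remark}
Outside the setting of Theorem~\ref{th3}, we give no formula for $q$. For
non-dispersive systems without Darboux pairs, our results concern only the
finite-dimensional quotients of $\fd^p$.
\end{remark}

\subsection{A consequence for B\"acklund transformations}

The non-existence results for B\"acklund transformations discussed in~\cite{I12} use
the quotients $\fd^p/\mathfrak{S}^p$, where $\mathfrak{S}^p$ is the sum of all solvable
ideals of $\fd^p$. They require control of these quotients for all $p$. For a dispersive
system a single value of $p$ is enough.

\begin{corollary}
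In the setting of Theorem~\ref{th1}, the map
$\fd^p/\mathfrak{S}^p\to\fd^q/\mathfrak{S}^q$ is an isomorphism for all $p\ge q$.
\end{corollary}

Indeed, since $\mk_{p,q}$ is solvable, both images and preimages of solvable ideals
under $\fd^p\to\fd^q$ are solvable.

\subsection{Conventions and notation}

Functions are complex-analytic and depend on finitely many coordinates. The domain of
$F$ is connected. We fix a point $a=(x_0,t_0,a^i_k)\in\CE$ and write
$\pd^i_k=\pd/\pd u^i_k$. Component indices are omitted when they play no role. An
expression has \emph{jet order $\le k$} if it is annihilated by all $\pd^i_l$ with $l>k$.

For a vector space $V$, let $V[[a]]$ be the space of formal Taylor series at $a$ with
coefficients in $V$, each involving finitely many coordinates. Put
$\CO=\mathbb{C}[[a]]$. Let $\KK$ be the algebraic closure of the fraction field of
$\CO$, and let $\KK_0\subset\KK$ consist of the elements algebraic over convergent
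series. Set $V_\KK=\KK\otimes_\CO V[[a]]$. The derivations $D_x$, $D_t$, $\pd^i_k$ extend
to $\KK$ and $V_\KK$.

The functor $V\mapsto V_\KK$ is exact, and $V[[a]]\subset V_\KK$ because $V[[a]]$ is
torsion-free. Each $w\in V_\KK$ can be written as $\sum f_\alpha w_\alpha$, where
$w_\alpha\in V[[a]]$ and the $f_\alpha\in\KK$ are linearly independent over $\CO$. The
span of the Taylor coefficients of the $w_\alpha$ is the smallest subspace $U\subset V$
with $w\in U_\KK$. We denote it by $\supp w$, and use the same notation for sets of elements.

\section{Curvature of zero-curvature representations}

\subsection{Normal forms and the algebras $\fd^p(\CE,a)$}

Write $(j,l)\succ(i,k)$ if $l>k$, or if $l=k$ and $j>i$. A ZCR is \emph{normal} if
\begin{gather}
\pd^i_{k+1}A=0\quad\text{when }u^j_l=a^j_l\text{ for all }(j,l)\succ(i,k),
\qquad k\ge0,\label{n1}\\
A\big|_{u=a}=0,\qquad B\big|_{x=x_0,\,u=a}=0 .\label{n2}
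\end{gather}
Here $u=a$ means that $u^j_l=a^j_l$ for all $j,l$. We use the following theorem
of~\cite{I12,IM17}. \emph{A ZCR of order $\le p$, defined near $a$ and valued in a
matrix Lie algebra, is taken to a normal ZCR of order $\le p$ by a gauge transformation
$G$ with values in the corresponding connected group and with $G(a)=1$.}

By definition, $\fd^p$ is generated by the Taylor coefficients of formal series $A$ and
$B$, of jet orders $\le p$ and $\le p+d-1$, subject to \eqref{zc}, \eqref{n1},
\eqref{n2}. If $A$ has jet order $\le q$, then~\eqref{zc} forces $B$ to have jet order
$\le q+d-1$. Hence $\mk_{p,q}$ is the smallest ideal modulo which $A$ has jet order $\le q$.

From now on, unless stated otherwise, $\mg$ is a quotient of some $\fd^p$, and
$A,B\in\mg[[a]]$ form the corresponding normal ZCR.

\subsection{Covariant derivatives along the jet variables}

The commuting operators $\na_x=D_x+A$ and $\na_t=D_t+B$ act on $V_\KK$ for every
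$\mg$-module $V$, in particular for $V=\mg$. For $k\ge-1$ put
\begin{equation}\label{eta}
\eta^i_k=\sum_{j\ge0}(-\na_x)^j\,\pd^i_{k+1+j}A,\qquad
\na^i_k=\pd^i_k+\eta^i_k,\qquad\text{where }\pd^i_{-1}=0 .
\end{equation}
The column $C$ with entries $C_i=\eta^i_{-1}$ is the characteristic element. From
$[\pd_k,D_x]=\pd_{k-1}$ and $\eta_{k-1}=\pd_kA-\na_x\eta_k$ we get
\begin{equation}\label{shift}
[\na^i_k,\na_x]=\na^i_{k-1},\qquad k\ge0 .
\end{equation}
Define the following elements of $\mg[[a]]$:
\[
R^{ij}_{kl}=[\na^i_k,\na^j_l]=\pd^i_k\eta^j_l-\pd^j_l\eta^i_k+[\eta^i_k,\eta^j_l],
\qquad L^{ij}_n=R^{ji}_{n,-1}=\na^j_nC_i .
\]
We have $\eta_k=0$ for $k\ge p$, and $\eta_k$ has jet order $\le2p-1-k$. Therefore
$R_{kl}=0$ for $k+l\ge2p$, and
\begin{equation}\label{top}
L_n=0\quad\text{for }n>2p,\qquad L^{ij}_{2p}=(-1)^p\,\pd^i_p\pd^j_pA .
\end{equation}
The Jacobi identity and~\eqref{shift} give
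\begin{equation}\label{jac}
R^{ij}_{k-1,l}+R^{ij}_{k,l-1}=-\na_xR^{ij}_{kl},\qquad k,l\ge0 .
\end{equation}
These formulas use neither normality nor $B$. Let $\mi_n\subset\mg$ be the ideal
generated by the Taylor coefficients of all $L^{ij}_k$ with $k\ge n$.

\begin{lemma}\label{lemker}
The image of $\mk_{p,q}$ in $\mg$ is $\mi_{2q+1}$. If $m=1$, then
$\mi_{2k-1}=\mi_{2k}$ for $k\ge1$.
\end{lemma}
\begin{proof}
If $L_k=0$ for all $k\ge n$, then~\eqref{jac} gives $R_{kl}=0$ for $k+l\ge n-1$, by
descending induction on $k+l$ and ascending induction on $k$.

By~\eqref{top}, $\mi_{2q+1}$ lies in the image of $\mk_{p,q}$. For the converse, work
modulo $\mi_{2q+1}$ and suppose that $A$ has jet order $\le r$, where $r>q$. Then
$R_{kl}=0$ for $k+l\ge2r-2$. Put $\eta^i=\eta^i_{r-1}=\pd^i_rA$. The equations
$R_{r,r-1}=0$ and $R_{r-1,r-1}=0$ say that $\eta^i$ does not depend on $u_r$ and that
\[
\pd^i_{r-1}\eta^j-\pd^j_{r-1}\eta^i+[\eta^i,\eta^j]=0 .
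\]
If $\eta^j=0$ for all $j>i$, then $\eta^i$ does not depend on $u^j_{r-1}$ for $j>i$, and
so $\eta^i=0$ by~\eqref{n1}. Descending induction on $i$ shows that $A$ has jet order
$\le r-1$. Repeating this, we reach jet order $\le q$.

Let $m=1$. Modulo $\mi_{n+1}$, equation~\eqref{jac} with $k+l=n$ gives
$R_{n,-1}=(-1)^{n+1}R_{-1,n}=(-1)^nR_{n,-1}$. Hence $L_n$ vanishes for odd $n$.
\end{proof}

An \emph{$x$-module} is a $\KK$-space with an additive operator $\na_x$ such that
$\na_x(fw)=D_x(f)w+f\na_xw$. In a basis of a finite-dimensional $x$-module we have
$\na_x=D_x+A$ for a matrix $A$ over $\KK$, and~\eqref{eta} defines operators $\na^i_k$.

\begin{lemma}\label{lemfun}
Let $\phi\colon W\to W'$ be a morphism of $x$-modules with $\dim W<\infty$. Suppose that
$W'$ carries operators $\na^i_k$ which obey~\eqref{shift} and the Leibniz rule with
respect to $\pd^i_k$, and that each element of $W'$ is killed by $\na_k$ for large $k$.
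Then $\phi$ commutes with all $\na^i_k$.
\end{lemma}
\begin{proof}
The map $\Delta_k=\na_k\phi-\phi\na_k$ is $\KK$-linear. For large $k$ it vanishes on a
basis, and so it is zero. By~\eqref{shift},
$\Delta_{k-1}=\Delta_k\na_x-\na_x\Delta_k$ for $k\ge0$.
\end{proof}

Thus $\na_k$ and $L_n$ do not depend on the basis. They are defined on any union of
finite-dimensional $x$-modules and pass to submodules and quotients. Gauge
transformations act on $C$, $L_n$ and their covariant derivatives by conjugation.

\subsection{Stable subspaces}

A subspace of $V_\KK$ is \emph{stable} if it is preserved by $\na_x$, $\na_t$ and all
$\na^i_k$. The next two lemmas turn identities between series into identities between
their coefficients.

\begin{lemma}\label{lemas}
Let $V$ be a $\mg$-module and $\CS\subset V[[a]]$ a stable $\CO$-submodule. Let
$U=\CS(a)$ be the space of values of its elements at $a$. Then $U$ is a $\mg$-submodule,
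and $\CS\subset U[[a]]$.
\end{lemma}
\begin{proof}
The operators $\na_x$, $\na_t$, $\na^i_k$ with $k\ge0$ are covariant derivatives for the
connection form
\[
\omega=A\,dx+B\,dt+\sum_{i,\ k\ge0}\eta^i_k\big(du^i_k-u^i_{k+1}dx-D_x^k(F^i)\,dt\big),
\]
which involves finitely many coordinates. Let $z^\alpha$ be the coordinates centered
at~$a$, and let $\na_\alpha$ be the covariant derivative along $\pd/\pd z^\alpha$. On a
given series, $\na_\alpha$ is a finite $\CO$-combination of $\na_x,\na_t,\na^i_k$. Hence
it preserves $\CS$.

Let $\mathbf e=\sum z^\alpha\pd/\pd z^\alpha$. Define $Y\in\operatorname{End}(V)[[a]]$,
degree by degree, by $\mathbf e(Y)=Y\omega(\mathbf e)$ and $Y(a)=1$. Induction on $j$ gives
\[
\mathbf e(\mathbf e-1)\cdots(\mathbf e-j+1)(Yw)=
Y\sum z^{\alpha_1}\cdots z^{\alpha_j}\na_{\alpha_1}\cdots\na_{\alpha_j}w .
\]
Comparing terms of degree $j$, we obtain $Y\CS\subset U[[a]]$. The $\CO$-module $Y\CS$
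takes all values from $U$ at $a$, so it approximates each element of $U[[a]]$ up to terms
of arbitrarily high degree. It follows that $\bar\CS=Y^{-1}U[[a]]$ contains $\CS$ and is
preserved by $\na_x$ and $\na_t$.

Choose a decomposition $V=U\oplus U'$. Then $\bar\CS$ is the graph of a series
$Z\in\operatorname{Hom}(U,U')[[a]]$ with $Z(a)=0$. In block notation, its invariance means that
\[
D_xZ=Q(A),\qquad D_tZ=Q(B),\qquad Q(M)=ZM_{11}+ZM_{12}Z-M_{21}-M_{22}Z .
\]
Suppose that $Z$ depends on the jet variables, and let $u^i_k$ be the greatest one with
respect to $\succ$. Apply $\pd^i_{k+1}$ to the first equation and set $u^j_l=a^j_l$ for
$(j,l)\succ(i,k)$. By~\eqref{n1} we get $\pd^i_kZ=0$, a contradiction. So $Z=Z(x,t)$, and
\eqref{n2} gives first $\pd Z/\pd x=0$ and then $\pd Z/\pd t=0$. Thus $Z=0$ and
$A_{21}=B_{21}=0$. The coefficients of $A$ and $B$ generate $\mg$, which finishes the proof.
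\end{proof}

\begin{lemma}\label{lemann}
Let $\CC_0\supset\CC_1\supset\dots\supset\CC_N=0$ be stable $\KK$-subspaces of $V_\KK$
such that $L_k\CC_j\subset\CC_{j+1}$ for all $k\ge n$ and $j<N$. Then
$\mi_n^N\cdot\supp\CC_0=0$.
\end{lemma}
\begin{proof}
Let $N=1$. Let $\mathcal I\subset\mg[[a]]$ be the annihilator of $\CC_0$, and let
$\CS\subset V[[a]]$ be the annihilator of $\mathcal I$. Both are stable by the Leibniz
rule. By Lemma~\ref{lemas}, $\mathcal I(a)$ is an ideal that contains $\mi_n$, and
$\supp\CC_0\subset\supp\CS=\CS(a)$. Since $\mathcal I(a)\CS(a)=0$, the claim follows.

In general, this shows that $\supp\CC_{N-1}$ lies in the submodule $V'$ of vectors
killed by $\mi_n$. Pass to $V/V'$ and use induction.
\end{proof}

\subsection{The linearized equation for the characteristic element}

Consider the matrix operator $L=\sum_nL_nD^n$. Operators with coefficients in $\mg_\KK$
are composed with scalar operators by the rule $D\circ w=wD+\na_x(w)$. Put
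$L_t=\sum\na_t(L_n)D^n$ and $\ell^*=\sum(-D)^k\circ F_k^{\top}$.

\begin{lemma}\label{lemeq}
\textup{(a)} One has $\na_tC=-\ell^*(C)$. On a given element of $\mg[[a]]$, the
commutator $[\na_t,\na^i_k]$ acts as a finite $\CO$-combination of the operators
$\na^j_l$ and $\operatorname{ad}(\na_x^lC_j)$, $l\ge0$.

\textup{(b)} One has
\begin{equation}\label{main}
\ord\big(L_t+L\ell+\ell^*L\big)\le2d .
\end{equation}
For the systems in Theorem~\textup{\ref{th3}(b)}, the bound $2d$ can be replaced by
$\max(2d-4,d-1)$.
\end{lemma}
\begin{proof}
Introduce indeterminates $\vf^i_k$, $k\ge0$, with $D_x\vf_k=\vf_{k+1}$ and
$D_t\vf_k=D_x^k(\ell\vf)$. Set
\[
\pd_\vf=\sum\vf^i_k\pd^i_k,\qquad\eta(\vf)=\sum\vf^i_k\eta^i_k,\qquad
\na_\vf=\pd_\vf+\eta(\vf),\qquad C\vf=\sum C_i\vf^i_0 .
\]
On $\mg[[a]]$ the derivation $\pd_\vf$ commutes with $D_x$ and $D_t$. Therefore
\begin{align*}
[\na_\vf,\na_x]&=\operatorname{ad}(C\vf),&C\vf&=\pd_\vf A-\na_x\eta(\vf),\\
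[\na_\vf,\na_t]&=\operatorname{ad}S(\vf),&S(\vf)&:=\pd_\vf B-\na_t\eta(\vf).
\end{align*}
Applying $\pd_\vf$ to~\eqref{zc}, we get $\na_x\pd_\vf B=\na_t\pd_\vf A$. Hence
\[
\na_xS(\vf)=\na_t(C\vf)=\big(\na_tC+\ell^*(C)\big)\vf+\na_xS'(\vf).
\]
Here $S'$ comes from integration by parts. It has order $\le d-1$ in $\vf$, and its
coefficients are $\CO$-combinations of the $\na_x^lC_j$. The operator $\na_x$ raises the
order in $\vf$ of a nonzero expression by one. So $S=S'$ and $\na_tC+\ell^*(C)=0$. The
coefficients of $\vf^i_k$ in $[\na_\vf,\na_t]=\operatorname{ad}S(\vf)$ give the rest of~(a).

Now apply $\na_\vf$ to $\na_tC+\ell^*(C)=0$, using $\na_\vf C=L\vf$. Moving $\na_\vf$
past $\na_t$ and $\na_x^k$, $k\le d$, produces terms of order $\le d-1$ in $\vf$. Up to
these terms,
\[
(L_t+L\ell+\ell^*L)\vf=-\sum_k(-\na_x)^k\big(\pd_\vf(F_k^{\top})\,C\big).
\]
The right-hand side has order $\le2d$ in $\vf$. In the case of Theorem~\ref{th3}(b),
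only $k\le d-2$ contribute, and $\pd_\vf F_k$ has order $\le d-2$.
\end{proof}

\section{A normal form for the linearization}\label{secnf}

\subsection{Dispersive systems}

Let $\Psi$ be the skew field of series $\sum_{s\le s'}f_sD^s$, where $f_s\in\KK_0$ and the
exponents are rational with bounded denominators. The product is defined by
$D^sf=\sum_{j\ge0}\binom sjD_x^j(f)D^{s-j}$. The same rule, with $\na_x$ in place of $D_x$,
makes the series with coefficients in $V_\KK$ a $\Psi$-bimodule. The order of a matrix
is the maximal order of its entries. Write $P_t$ for the coefficientwise derivative
$D_t(P)$. We extend the formal adjoint to matrices over $\Psi$ by
$(D^s)^*=\exp(\pi\sqrt{-1}\,s)D^s$. It reverses products and preserves the order.

On rows $y\in\Psi^m$ consider the operator $Ty=y_t+y\ell$. System~\eqref{sys} is
\emph{dispersive} if, for each point $a$,
\[
\limsup_{k\to\infty}\frac{\ord T^ky}{k}>1\qquad\text{for all }y\ne0 .
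\]

\begin{example}
If $d\ge2$ and $\det F_d\not\equiv0$, then $\ord T^ky=\ord y+kd$, so the system is
dispersive. More generally, suppose that $\ord\ell_{ij}\le\delta+w_j-w_i$ for some
rational $\delta>1$ and $w_i$, and that the coefficients of $D^{\delta+w_j-w_i}$ form an
invertible matrix. Then $T$ raises $\max_j(\ord y_j-w_j)$ by exactly $\delta$. This covers
the Boussinesq system $u_t=v_x$, $v_t=u_{xxx}+uu_x$, for which $F_d$ is nilpotent.
\end{example}

For $\la\in\Psi$ put $\kappa(\la)=\max(0,\ord\la-1)$.

\begin{lemma}\label{lemnf}
For any system~\eqref{sys} there is $P\in\mathrm{GL}_m(\Psi)$ such that
$\tilde\ell=P^{-1}\ell P-P^{-1}P_t$ is block diagonal, with blocks
\[
\ell_\alpha=\la_\alpha\cdot\mathrm{Id}+\Theta_\alpha,\qquad
\la_\alpha\in\Psi,\qquad\ord\Theta_\alpha\le\kappa(\la_\alpha).
\]
If the system is dispersive, then $\ord\la_\alpha>1$ for all $\alpha$.
\end{lemma}
\begin{proof}
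Let $\Psi[T]$ be the ring with the relations $Tf=fT+f_t$ for $f\in\Psi$. It acts on
$\Psi^m$, and $\tilde\ell$ is the matrix of $T$ in the basis formed by the rows of
$P^{-1}$. We show, by induction on $r$, that every $\Psi[T]$-module $\CM$ of dimension $r$
over $\Psi$ is a direct sum of modules in which $T$ has a matrix of the stated form.

First, $\CM$ is cyclic, by the following standard argument. The ring $\Psi[T]$ is
simple, since commutation with the central element $t\in\Psi$ differentiates with
respect to $T$. Let $\CM'$ be a simple submodule. By induction on the length, some $y$
generates $\CM/\CM'$. The annihilator $\mathcal L$ of $y$ is nonzero, so
$\mathcal L\cdot\Psi[T]=\Psi[T]$. Hence $\mathcal Ly'\ne0$ for some $y'\in\CM'$, and $y+y'$
generates $\CM$.

Let $y$ be a generator, and let $h\in\Psi[T]$ be the monic polynomial of degree $r$ that
kills $y$. Choose $e$ such that the coefficients of $h$ have exponents in
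$\frac1e\mathbb Z$. For $\la\in\Psi$ put $T_\la=T-\la$ and $\kappa=\kappa(\la)$. Then
\begin{equation}\label{kap}
[T_\la,f]=f_t-[\la,f],\qquad\ord\,[T_\la,f]\le\ord f+\kappa\qquad(f\in\Psi).
\end{equation}
Write $h=T_\la^r+b_1T_\la^{r-1}+\dots+b_r$, and put $\mu=\max_j(\ord b_j)/j$ and
$\nu=\max(\mu,\kappa)$. By~\eqref{kap}, in the basis $D^{-j\nu}T_\la^jy$, $0\le j<r$, the
matrix of $T_\la$ has order $\le\nu$. If $\mu\le\kappa$, we are done.

If $\mu>\kappa$, the coefficient of $D^\mu$ in this matrix is the companion matrix of
$\chi(z)=z^r+\bar b_1z^{r-1}+\dots+\bar b_r\ne z^r$, where $\bar b_j$ is the coefficient of
$D^{j\mu}$ in $b_j$. There are two cases.

Suppose that $\chi$ has two distinct roots. A change of basis over $\KK_0$ turns the
leading coefficient into a matrix $M_0$ with two diagonal blocks whose spectra are
disjoint. Since $\kappa<\mu$, a change of basis by $1+ZD^{-\sigma}$, $\sigma>0$, adds
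$[Z,M_0]D^{\mu-\sigma}$ and terms of lower order to the matrix of $T_\la$. The operator
$[\,\cdot\,,M_0]$ is invertible on off-diagonal blocks, so these blocks can be removed term
by term. The denominators of the exponents remain bounded, and the process converges.
Thus $\CM$ splits into two proper summands, to which the induction hypothesis applies.

Suppose that $\chi=(z-\gamma)^r$ with $\gamma\ne0$. Then $\bar b_1\ne0$, so $\mu=\ord b_1$.
Filter $\Psi[T]$ by giving $D$ degree $1$ and $T_\la$ degree $\mu$. By~\eqref{kap} the
associated graded ring is commutative, and $h$ has the same leading term as
$(T_\la-\gamma D^\mu)^r$. Therefore replacing $\la$ by $\la+\gamma D^\mu$ strictly decreases $\mu$.

Start with $\la=0$. As long as the second case occurs, the exponents of $\la$ and the
$b_j$ stay in $\frac1e\mathbb Z$. The corresponding values of $\mu$ are positive, lie in
$\frac1e\mathbb Z$ and decrease. So this case occurs only finitely many times, and the
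induction is complete.

Finally, if $\ord\la_\alpha\le1$, then $\ord\ell_\alpha\le1$. Hence
$\ord T^ky\le k+\mathrm{const}$ for $y$ in the corresponding summand, and the system is
not dispersive.
\end{proof}

\subsection{Equations for the leading coefficients}

Fix $P$ as in Lemma~\ref{lemnf}, and put $\tilde L=P^*LP$ and $s_0=2d+2\ord P$. A direct
substitution gives
\begin{equation}\label{maint}
\tilde L_t+\tilde L\tilde\ell+\tilde\ell^*\tilde L=P^*(L_t+L\ell+\ell^*L)P .
\end{equation}
By~\eqref{main}, this operator has order $\le s_0$.

\begin{lemma}\label{lemlead}
Suppose that, modulo an ideal $\mj\subset\mg$, the operator $\tilde L$ has order $\le s$,
where $s>s_0$. Let $c$ be the coefficient of $D^s$ in its $(\alpha,\beta)$ block, regarded
as a column with entries in $(\mg/\mj)_\KK$. Then one of the following holds:
\begin{enumerate}
\item[(A)] $c=0$;
\item[(B)] $\na_x\hat c=\Gamma\hat c$, where $\hat c=v^{-s/\delta}c$, $v\ne0$ and $\delta>1$;
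\item[(C)] $(\na_t-v\na_x)c=(\Gamma-sD_x(v))c$.
\end{enumerate}
The case, the number $\delta$, the element $v\in\KK_0$ and the matrix $\Gamma$ over $\KK_0$
depend only on $(\alpha,\beta)$, and not on $p$, $\mg$, $\mj$, $s$. Case \textup{(C)} does
not occur for dispersive systems.
\end{lemma}
\begin{proof}
Let $X$ be the block. Put $\sigma=\la_\beta+\la_\alpha^*$ and
$\kappa=\max(\kappa(\la_\alpha),\kappa(\la_\beta))$. By~\eqref{maint}, the operator
\[
\sigma X+X_t+(X\la_\beta-\la_\beta X)+X\Theta_\beta+\Theta_\alpha^*X
\]
has order less than $s$. All terms after $\sigma X$ have order $\le s+\kappa$. If
$\ord\sigma>\kappa$, this gives $c=0$.

Let $\ord\sigma\le\kappa$. Put $\delta=\kappa+1$, and let $v$ be the coefficient of
$D^\delta$ in $\la_\beta$. The coefficient of $D^{s+\kappa}$ in $X\la_\beta-\la_\beta X$ is
$sD_x(v)c-\delta v\na_xc$. The corresponding coefficient in
$\sigma X+X\Theta_\beta+\Theta_\alpha^*X$ is $\Gamma'c$, for a matrix $\Gamma'$ that depends
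only on $(\alpha,\beta)$.

If $\kappa>0$, then $\ord\sigma\le\kappa$ forces $\ord\la_\alpha=\ord\la_\beta=\delta$, so
$v\ne0$. The term $X_t$ does not contribute, and we get~(B) with
$\Gamma=\Gamma'/(\delta v)$. If $\kappa=0$, then $\ord\la_\beta\le1$ and $X_t$ contributes
$\na_tc$. We get~(C) with $\Gamma=-\Gamma'$.
\end{proof}

\section{The homomorphisms $\fd^p(\CE,a)\to\fd^q(\CE,a)$ for dispersive systems}
\label{secdisp}

Equation~(B) gives no bound for the jet order of the equations satisfied by the
derivatives $\na_t^j\hat c$. The following proposition overcomes this difficulty.

\begin{proposition}\label{propx}
Let $\Gamma$ be an $r\times r$ matrix over $\KK$ of jet order $\le k_0$. There is a number
$n$, independent of $p$ and $\mg$, with the following property. If $V$ is a $\mg$-module
and $c\in(V_\KK)^r$ satisfies $\na_xc=\Gamma c$, then a power of $\mi_n$ annihilates
$\supp c$. For finite-dimensional $V$ one can take $n=2k_0+1$.
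\end{proposition}
\begin{proof}
Let $W$ be the $x$-module with a basis $\epsilon=(\epsilon_1,\dots,\epsilon_r)^\top$ such
that $\na_x\epsilon=\Gamma\epsilon$. By~\eqref{top}, $L_k=0$ on $W$ for $k>2k_0$. Put
\[
\CW=\KK[\na_x,\na_t]\otimes_{\KK[\na_x]}W=\bigoplus_{j\ge0}\na_t^jW .
\]
This is a free module of rank $r$ over the principal ideal domain $\KK[\na_t]$. It is
filtered by the finite-dimensional $x$-modules $\CW_j=\bigoplus_{i\le j}\na_t^iW$, and
$\CW_j/\CW_{j-1}\cong W$.

Let $\CN_n$ be the $\KK[\na_x,\na_t]$-submodule generated by all $L^{ij}_k\CW$ with
$k\ge n$. These submodules decrease, so their ranks over $\KK[\na_t]$ are eventually
constant. Choose $n>2k_0$ in this range. For each $n'\ge n$ the quotient $\CN_n/\CN_{n'}$ is
a finitely generated torsion module, and so it has finite dimension over $\KK$. The
number $n$ depends only on $\Gamma$ and the system.

The assignment $\epsilon\mapsto c$ defines a $\KK[\na_x,\na_t]$-linear map $\CW\to V_\KK$.
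By Lemma~\ref{lemfun} it commutes with all $\na_k$. Hence it kills $\CN_{n'}$ for $n'>2p$.
Let $\CC$ and $\CC'$ be the images of $\CW$ and $\CN_n$. They are stable, and
\begin{equation}\label{cc}
\dim_\KK\CC'<\infty,\qquad L_k\CC\subset\CC'\quad\text{for }k\ge n .
\end{equation}
If $\dim V<\infty$, we obtain~\eqref{cc} instead by taking $n=2k_0+1$ and $\CC'=\CC$.

Let $\CA\subset\operatorname{End}_\KK\CC'$ be the unital algebra generated by the $C_i$
and their iterated derivatives with respect to $\na_x$ and the $\na^j_k$. It contains all
$L^{ij}_k$, and it preserves every $x$-submodule of $\CC'$, by Lemma~\ref{lemfun}. It is
closed under commutators with $\na_x$ and $\na^j_k$. By Lemma~\ref{lemeq}(a) and induction
on the number of derivatives, it is also closed under commutators with $\na_t$. Put
\[
\CR=\{Z\in\CA\mid\tr(ZX)=0\ \text{ for all }X\in\CA\}.
\]
This is a two-sided ideal. All positive powers of its elements are traceless, so $\CR$
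is nilpotent. If $\na$ is one of our covariant derivatives and $\pd$ is the underlying
derivation of $\KK$, then
\[
\tr([\na,Z]X)=\pd\tr(ZX)-\tr(Z[\na,X]).
\]
Hence $[\na,\CR]\subset\CR$, and the subspaces $\CR^j\CC'$ are stable.

The images of the $\CW_j$ cut out a finite filtration of $\CC'$ by $x$-submodules, whose
successive quotients are subquotients of $W$. The algebra $\CA$ preserves this filtration,
and $L_k$ acts by zero on the quotients for $k\ge n$. Thus $L^{ij}_k\in\CR$ for $k\ge n$.
It remains to apply Lemma~\ref{lemann} to the chain
$\CC\supset\CC'\supset\CR\CC'\supset\CR^2\CC'\supset\dots\supset0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\mg=\fd^p$. Choose $e$ such that the exponents of $P$ lie in $\frac1e\mathbb Z$, and fix
$s_1\in\frac1e\mathbb Z$ with $s_1>s_0$. For $s\in\frac1e\mathbb Z$, let $\mj_s$ be the ideal
generated by the supports of the coefficients of $D^{s'}$, $s'\ge s$, in $\tilde L$.
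By~\eqref{top}, $\mj_s=0$ for large $s$.

For $s\ge s_1$, the $\mg$-module $\mj_s/\mj_{s+1/e}$ is generated by the supports of the
columns $c$ from Lemma~\ref{lemlead}, taken for $\mj=\mj_{s+1/e}$. Each of them falls under
(A) or~(B), and $\supp\hat c=\supp c$. Only finitely many matrices $\Gamma$ occur. So
Proposition~\ref{propx} gives one number $n$, independent of $p$ and $s$, such that a power
of $\mi_n$ kills these supports. Since $\mi_n$ is an ideal, the same power kills
$\mj_s/\mj_{s+1/e}$. Consequently a power of $\mi_n$ kills $\mj_{s_1}$.

Modulo $\mj_{s_1}$, the operator $L=(P^*)^{-1}\tilde LP^{-1}$ has order less than
$s_1+2\ord P^{-1}$. Choose $q\ge0$ with $2q+1\ge\max(n,\,s_1+2\ord P^{-1})$. Then
$\mi_{2q+1}\subset\mi_n\cap\mj_{s_1}$, so $\mi_{2q+1}$ is nilpotent. By Lemma~\ref{lemker},
$\mi_{2q+1}=\mk_{p,q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Choose now $P\in\mathrm{GL}_m(\KK_0)$, of jet order $\le d$, with
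$P^{-1}F_dP=\operatorname{diag}(\gamma_i)$. Since $d\ge2$,
\[
\tilde\ell=\operatorname{diag}(\gamma_i)D^d+\Theta D^{d-1}+\dots,\qquad
\Theta=P^{-1}F_{d-1}P+d\,P^{-1}F_dD_x(P).
\]
Work modulo $\mi_{n+1}$, and let $c$ be the coefficient of $D^n$ in $\tilde L=P^\top LP$.
Its support generates $\mi_n/\mi_{n+1}$. Suppose that $n+d-1$ exceeds the bound in
Lemma~\ref{lemeq}(b). The coefficient of $D^{n+d}$ in~\eqref{maint} shows that $c_{ij}=0$
unless $\gamma_j+(-1)^d\gamma_i=0$. For the remaining pairs, the coefficient of $D^{n+d-1}$ gives
\begin{equation}\label{expl}
d\,\gamma_j\na_xc_{ij}=(n-d)D_x(\gamma_j)\,c_{ij}+\big(c\,\Theta-(-1)^d\Theta^\top c\big)_{ij}.
\end{equation}

(a) Equation~\eqref{expl} holds for $n\ge d+2$, and its coefficients have jet order
$\le d+1$. If $\dim\mg<\infty$, Proposition~\ref{propx} shows that $\mi_{2d+3}$ acts
nilpotently on each $\mi_n/\mi_{n+1}$ with $n\ge d+2$. Hence $\mi_{2d+3}$ is nilpotent,
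which is~(ii) with $q=d+1$. In Section~\ref{secdarb} we deduce (iii) from (ii) with the same $q$.

(b) Here $P$ and $\gamma_i$ are constant and $\Theta=0$. Thus every entry
$w\in(\mg/\mi_{n+1})[[a]]$ of $c$ satisfies $\na_xw=0$, provided that $n\ge\max(1,d-2)$.
The argument applied to $Z$ in Lemma~\ref{lemas} shows that $w$ depends only on $t$, and
therefore $[A,w]=0$. The element $\na_tw=dw/dt+[B,w]$ is also killed by $\na_x$, so it too
depends only on $t$. Setting $x=x_0$ and $u=a$, we find that $\na_tw=dw/dt$ and $[B,w]=0$.

By induction, $A$ and $B$ commute with all $t$-derivatives of $w$. Differentiating these
identities in $t$, we see that all Taylor coefficients of $A$ and $B$ commute with all
Taylor coefficients of $w$. Hence $[\mg,\mi_n]\subset\mi_{n+1}$ for $n\ge\max(1,d-2)$.
This range contains all $n\ge2\lfloor d/2\rfloor-1$. Since $\mi_{2p+1}=0$, all the claims
follow from Lemma~\ref{lemker}.
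\end{proof}

\begin{example}\label{exb}
Put $Q_0=1$ and $Q_{k+1}=D_x(Q_k)+uQ_k$. The equation $u_t=D_x(Q_3)$ is obtained from
$w_t=w_{xxx}$ by the substitution $u=w_x/w$, under which $w_k=Q_kw$. Let $[H,E]=2E$. The
conservation law $(w_k^2)_t=(2w_kw_{k+2}-w_{k+1}^2)_x$ with $k=p+1$ gives the ZCR
\[
A=uH+Q_{p+1}^2E,\qquad B=Q_3H+\big(2Q_{p+1}Q_{p+3}-Q_{p+2}^2\big)E
\]
of order $p\ge1$. We have $C(a)\in H+\mathbb CE$ and $L_{2p}(a)=\pm2E$, and these values do
not change on passing to the normal form. So the image of $\mk_{p,p-1}$ contains $E$ and is
not central in the image of $\fd^p$.
\end{example}

\section{Arbitrary systems and Darboux pairs}\label{secdarb}

\subsection{Integrals in differential extensions}

By an \emph{extension} we mean a field $\Omega\supset\KK$ of finite transcendence degree,
with commuting derivations $D_x$, $D_t$ that extend those of $\KK$. Since $\KK$ is
algebraically closed, any two extensions embed in a third one, namely the fraction field
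of their tensor product over $\KK$.

Choose a transcendence basis of $\Omega$, and extend $\pd^i_k$ and $D_x|_\KK$ to $\Omega$ by
letting them kill this basis. The given derivation $D_x$ differs from the latter one by a
$\KK$-linear derivation $A$ of finite jet order. So~\eqref{eta} defines derivations $\na^i_k$
of $\Omega$ that satisfy~\eqref{shift} with $\na_x=D_x$. The
$L^{ij}_k=[\na^j_k,\na^i_{-1}]$ are $\KK$-linear derivations, and they vanish for large $k$.
The proof of Lemma~\ref{lemfun}, with a transcendence basis in place of a basis, shows that
the $\na^i_k$ are compatible with embeddings of extensions.

Fix $v\in\KK_0$ and put $\tau=D_t-vD_x$. An element $z\in\Omega$ is an \emph{integral} if
$\tau z=0$. In this case
\begin{equation}\label{wt}
\tau(D_xz)=D_x(v)\,D_xz .
\end{equation}
Suppose that $I$ is an integral with $D_xI\ne0$. For every integral $z$, the element
$z'=D_xz/D_xI$ is then again an integral. Put
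\[
\theta^i_k(z)=\na^i_kz-z'\,\na^i_kI,\qquad k\ge-1 .
\]
From~\eqref{shift} we obtain
\begin{equation}\label{rec}
\theta_k(z')=\frac{D_x\theta_k(z)+\theta_{k-1}(z)}{D_xI},\qquad k\ge0 .
\end{equation}

\begin{lemma}\label{lemint}
If~\eqref{sys} has no Darboux pair, then $\theta^i_k(z)=0$ for every integral $z$ and all
$k\ge-1$. Consequently $L_kz=z'L_kI$ for all $k\ge0$.
\end{lemma}
\begin{proof}
Suppose not, and let $k_0$ be the greatest index with $\theta_{k_0}(z)\ne0$.
By~\eqref{rec}, the greatest such index for $z^{(j)}$ is $k_0+j$. Hence the vectors
\[
\operatorname{grad}y=\big(D_xy,\ (\na^i_ky)_{k\ge0}\big),
\]
where $y$ runs through the field $\mathcal Z\subset\Omega$ of integrals, span an
infinite-dimensional space over $\Omega$.

Put $\mathcal Z_0=\mathcal Z\cap\KK$. The fields $\mathcal Z$ and $\KK$ are linearly disjoint
over $\mathcal Z_0$, as one sees by applying $\tau$ to a shortest linear relation. So
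$\mathcal Z$ has finite transcendence degree over $\mathcal Z_0$, and the gradients of the
elements of $\mathcal Z_0$ also span an infinite-dimensional space. In particular, there are
two integrals $I_1,I_2\in\KK$ with independent differentials.

Let them have jet order $\le r$, and choose $r'\ge r+d$ such that $v$ has jet order $\le r'$.
On the space with coordinates $x,t,u_0,\dots,u_{r'}$, consider the vector fields $\pd^i_k$ with
$r<k\le r'$, and the field obtained from $\tau$ by dropping all terms with $\pd_k$, $k>r$.
Their coefficients lie in $\KK_0$. The Lie algebra that they generate kills $I_1$ and $I_2$,
so it spans an involutive distribution of corank at least two. On a suitable open set, a
branch of this distribution is analytic and has constant rank. The Frobenius theorem gives
two independent analytic functions of jet order $\le r$ that are killed by $\tau$. They form
a Darboux pair, which is a contradiction.

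For the last assertion, use $\na_kz=z'\na_kI$ and $\na_kz'=z''\na_kI$ to compute the
commutator $[\na_k,\na_{-1}]z$. The terms with $z''$ cancel.
\end{proof}

\begin{proposition}\label{propt}
Suppose that~\eqref{sys} has no Darboux pair. Let $v\in\KK_0$, and let $\Gamma$ be an
$r\times r$ matrix over $\KK$. There are a number $n$ and a finite set
$\Sigma\subset\mathbb Q$, independent of $p$ and $\mg$, with the following property. If $V$ is a
finite-dimensional $\mg$-module, $s\in\mathbb Q\setminus\Sigma$, and $c\in(V_\KK)^r$ satisfies
\[
(\na_t-v\na_x)c=(\Gamma+sD_x(v))c,
\]
then $\mi_n\cdot\supp c=0$.
\end{proposition}
\begin{proof}
Adjoin to $\KK$ the entries of a generic matrix $Y\in\mathrm{GL}(V)$, with $D_xY=YA$ and
$D_tY=YB$. By~\eqref{zc} this is an extension $\Omega$. The injective map $w\mapsto Yw$ from
$V_\KK$ to $\Omega\otimes V$ intertwines $\na_x,\na_t$ with $D_x,D_t$. By Lemma~\ref{lemfun} it
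commutes with all $\na_k$. Each component $\psi\in\Omega^r$ of $Yc$ with respect to a basis of
$V$ satisfies
\begin{equation}\label{psi}
\tau\psi=(\Gamma+sD_x(v))\psi .
\end{equation}

\emph{Case 1: no extension contains an integral $I$ with $D_xI\ne0$.}
We claim that nonzero solutions of~\eqref{psi} with distinct values of $s$ are linearly
independent over any extension that contains them. Otherwise, take a shortest relation
$\psi_0=\sum z_\beta\psi_\beta$, where $\psi_\beta$ corresponds to $s_\beta$. Applying $\tau$,
we get $\tau z_1=(s_0-s_1)D_x(v)z_1$. Then $\rho=z_1^{1/(s_0-s_1)}$ satisfies
$D_t\rho=D_x(v\rho)$. We can therefore adjoin an element $I$ with $D_xI=\rho$ and
$D_tI=v\rho$, contrary to the assumption.

Passing to a common extension, we conclude that~\eqref{psi} has a nonzero solution in some
extension for at most $r$ values of $s$. Let $\Sigma$ be the set of these values. For
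$s\notin\Sigma$ we have $c=0$.

\emph{Case 2: such an integral exists.}
Choose an extension $\Omega_0$ that contains the largest possible number of linearly
independent solutions $\phi_1,\dots,\phi_h$ of $\tau\phi=\Gamma\phi$. Enlarging it, we may
assume that it contains an integral $I$ with $D_xI\ne0$. Choose $n$ such that $L_k=0$ on
$\Omega_0$ for $k\ge n$, and put $\Sigma=\varnothing$. These choices do not involve $\mg$, $V$ or $s$.

Enlarge $\Omega$ so that it contains $\Omega_0$ and $(D_xI)^s$. By~\eqref{wt}, the column
$(D_xI)^{-s}\psi$ solves $\tau\phi=\Gamma\phi$. By the maximality of $h$,
\[
\psi=(D_xI)^s\sum_\beta z_\beta\phi_\beta ,
\]
and applying $\tau$ shows that the $z_\beta$ are integrals. Let $\Omega_1\subset\Omega$ be the
subfield generated by $\Omega_0$, $(D_xI)^s$ and all integrals. It is preserved by $D_x$ and
$D_t$, since $D_xz=z'D_xI$ and $D_tz=vD_xz$ for an integral $z$. For $k\ge n$, the derivations
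$L_k$ vanish on $\Omega_1$, by Lemma~\ref{lemint} and because $(D_xI)^s$ is algebraic over
$\Omega_0$.

Hence these $L_k$ kill the $\KK$-span $\CC$ of the entries of all $\na_x^i\na_t^jc$. This span
is a finite-dimensional $x$-module preserved by $\na_t$, so it is stable.
Lemma~\ref{lemann} with $N=1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

(i)$\Rightarrow$(ii). Let $\mg$ be a finite-dimensional quotient of $\fd^p$. We follow the
proof of Theorem~\ref{th1}, where now case~(C) of Lemma~\ref{lemlead} may also occur. For each
of the finitely many blocks of this type, apply Proposition~\ref{propt} with $-s$ in place of
$s$. Take $s_1$ so large that $-s\notin\Sigma$ for all $s\ge s_1$ and all these blocks.
Propositions~\ref{propx} and~\ref{propt} give a number $n$, independent of $p$ and $\mg$, such
that $\mi_n$ acts nilpotently on $\mj_{s_1}$. As before, $\mi_{2q+1}$ is nilpotent for some $q$
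independent of $p$ and $\mg$. By Lemma~\ref{lemker} it is the image of $\mk_{p,q}$.

(ii)$\Rightarrow$(iii). Bring the ZCR to normal form, and let $\mg\subset\mathfrak{sl}_N$ be the
image of $\fd^p$, where $p\ge q$. Since the ZCR is irreducible, $\mg$ acts irreducibly on
$\mathbb C^N$. An irreducible Lie algebra of traceless matrices is semisimple, so it has no
nonzero nilpotent ideals. Thus $\mk_{p,q}$ maps to zero, and the normal form has order $\le q$.

The implication (iii)$\Rightarrow$(iv) is trivial.

It remains to show that a Darboux pair $I$, $J$ contradicts (iv) and gives the last assertion.
A function killed by $D_x$ depends only on $t$, so we may assume that $D_xI\ne0$. Then $I$ and
$J$ are integrals for $v=D_tI/D_xI$. Formula~\eqref{rec} holds for analytic functions, with
$\na_k=\pd_k$ and $\na_{-1}=0$.

The nonzero form $dJ-J'dI$ vanishes on $D_x$ and $D_t$. So there is a greatest $l\ge0$ such that
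$\theta^i_l(J)\not\equiv0$ for some $i$. Choose $a$ with $\theta^i_l(J)(a)\ne0$ and
$D_xI(a)\ne0$. By~\eqref{rec}, for all large $p$ the integral $z=J^{(p-l)}$ has jet order $\le p$, and
\[
\pd^i_pz=\gamma,\qquad\text{where }\gamma=\theta^i_l(J)\,(D_xI)^{l-p}.
\]
For large $p$, the functions $\gamma$ and $D_xI$ do not depend on $u_p$.

Let $\mathfrak h$ be any finite-dimensional Lie algebra, realized by matrices. Choose an
$\mathfrak h$-valued polynomial $M$ such that the derivatives $M^{(j)}(z(a))$, $j\ge2$, span
$\mathfrak h$. Set
\[
A=M(z)\,D_xI,\qquad B=M(z)\,D_tI .
\]
Then $[A,B]=0$, and $D_xB=D_tA$ because $z$ is an integral. So this is a ZCR of order $\le p$.
By~\eqref{top},
\begin{equation}\label{span}
(\na^i_p)^jL^{ii}_{2p}=(-1)^p\,M^{(j+2)}(z)\,\gamma^{j+2}\,D_xI,\qquad j\ge0 .
\end{equation}
The values of these functions at $a$ span $\mathfrak h$. They do not change on passing to the
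normal form, where they are multiples of Taylor coefficients of $L_{2p}$. By
Lemma~\ref{lemker}, the corresponding homomorphism $\fd^p\to\mathfrak h$ maps $\mk_{p,p-1}$
onto $\mathfrak h$. This proves the last assertion of the theorem.

Finally, take $\mathfrak h=\mathfrak{sl}_2$. Gauge transformations conjugate the
functions~\eqref{span}. In a triangular gauge their values at $a$ would be triangular, so the
ZCR is irreducible. In a gauge of order less than $p$ they would vanish. Since $p$ can be
arbitrarily large, condition (iv) fails. \qed

\begin{thebibliography}{99}

\bibitem{AS} W.~Ambrose and I.~M.~Singer, A theorem on holonomy,
\emph{Trans. Amer. Math. Soc.} \textbf{75} (1953), 428--443.

\bibitem{I06} S.~Igonin, Coverings and fundamental algebras for partial differential
equations, \emph{J. Geom. Phys.} \textbf{56} (2006), 939--998.

\bibitem{I12} S.~Igonin, Higher jet prolongation Lie algebras and B\"acklund
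transformations for $(1+1)$-dimensional PDEs, arXiv:1212.2199.

\bibitem{IM17} S.~Igonin and G.~Manno, On Lie algebras responsible for zero-curvature
representations of multicomponent $(1+1)$-dimensional evolution PDEs, arXiv:1703.07217.

\bibitem{IM18} S.~Igonin and G.~Manno, On Lie algebras responsible for zero-curvature
representations and B\"acklund transformations of $(1+1)$-dimensional scalar evolution
PDEs, arXiv:1804.04652.

\bibitem{IM20} S.~Igonin and G.~Manno, On Lie algebras responsible for integrability of
$(1+1)$-dimensional scalar evolution PDEs, \emph{J. Geom. Phys.} \textbf{150} (2020);
arXiv:1810.09280.

\bibitem{Le} A.~H.~M.~Levelt, Jordan decomposition for a class of singular differential
operators, \emph{Ark. Mat.} \textbf{13} (1975), 1--27.

\bibitem{Ma} M.~Marvan, On zero-curvature representations of partial differential
equations, in: \emph{Differential Geometry and Its Applications} (Opava, 1992),
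Silesian Univ. Opava, 1993, 103--122.

\bibitem{MSY} A.~V.~Mikhailov, A.~B.~Shabat and R.~I.~Yamilov, The symmetry approach to
the classification of non-linear equations. Complete lists of integrable systems,
\emph{Russian Math. Surveys} \textbf{42} (1987), no.~4, 1--63.

\bibitem{Sa} S.~Yu.~Sakovich, On zero-curvature representations of evolution equations,
\emph{J. Phys. A} \textbf{28} (1995), 2861--2869.

\bibitem{ZS} A.~V.~Zhiber and V.~V.~Sokolov, Exactly integrable hyperbolic equations of
Liouville type, \emph{Russian Math. Surveys} \textbf{56} (2001), no.~1, 61--101.

\end{thebibliography}

\end{document}
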